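\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title[A Liouville theorem for maximising measures]{A Liouville theorem for Lyapunov-maximising measures of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lyapunov-maximising measures of a finite set of matrices obey an analogue of Liouville's inequality. If a minimal subshift carries a maximising measure and is too well approximated by a subshift of finite type, then every invariant measure on the approximating subshift is also maximising. The critical rate of approximation depends only on the dimension, and the matrices need not be invertible, positive or generic. This gives a negative answer to a question of I.D. Morris: the invariant measure of a generic strictly ergodic subshift is not the unique maximising measure of any pair of matrices, of any size. We construct explicit examples with every entropy less than $\log 2$, and examples whose complexity is arbitrarily close to linear. The obstruction is strictly finite-dimensional, since every subshift can be realised by a pair of trace class operators.
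\end{abstract}
\maketitle

\section{Introduction and principal results}

Let $\sA=(A_0,\ldots,A_{k-1})$ be a tuple of real $d\times d$ matrices. For a word $w=w_1\cdots w_m$ in the symbols $0,\ldots,k-1$ we write $|w|:=m$ and $A_w:=A_{w_m}\cdots A_{w_1}$. The fastest exponential rate at which these products can grow is the joint spectral radius
\[\varrho(\sA):=\lim_{m\to\infty}\max_{|w|=m}\|A_w\|^{\frac1m}.\]
J. Lagarias and Y. Wang \cite{LaWa95} conjectured that this rate is always achieved by a periodic sequence of matrices. The conjecture was disproved by T. Bousch and J. Mairesse \cite{BoMa02}, which leaves the problem of deciding what can take the place of periodic sequences.

The problem is best expressed in terms of invariant measures. Let $\sigma$ denote the shift on $\Sigma_k:=\{0,\ldots,k-1\}^\Z$, and call a nonempty closed set $K\subseteq\Sigma_k$ a \emph{subshift} if $\sigma K=K$. The top Lyapunov exponent of a $\sigma$-invariant probability measure $\mu$ is
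\[\Lambda(\sA,\mu):=\lim_{m\to\infty}\frac1m\int\log\|A_{x_0\cdots x_{m-1}}\|\,d\mu(x)\in[-\infty,\infty),\]
and for an operator norm this limit is also an infimum. We always have $\Lambda(\sA,\mu)\leq\log\varrho(\sA)$, and $\mu$ is called \emph{maximising} if equality holds. The union of the supports of the maximising measures is the \emph{Mather set} $Z(\sA)$. Its role is explained by the following result \cite[Theorem 2.3]{Mo13}:

\begin{theorem}[Morris]\label{th:mather}
Suppose that $\varrho(\sA)>0$. Then $Z(\sA)$ is a subshift and is the support of a maximising measure. An invariant measure $\mu$ is maximising if and only if $\mu(Z(\sA))=1$.
\end{theorem}

In \cite{Mo15} Morris asked whether maximising measures are subject to any restriction beyond this one. In particular he asked whether a measure on $\Sigma_2$ with uniquely ergodic support can always be obtained as the only maximising measure of a pair of matrices. He proved that this is so if matrices are replaced by weighted shift operators on a Hilbert space. It is also so in the ergodic optimisation of Lipschitz functions, where one simply takes minus the distance to the support.

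For matrices, a number of subshifts are known to occur. Every irreducible subshift of finite type is the Mather set of a tuple of zero-one matrices, every Sturmian measure is the unique maximising measure of a pair of $2\times2$ matrices \cite{BoMa02,MoSi13}, and polynomial complexity of arbitrarily high degree can be forced by increasing the dimension \cite{HaMoSi13}. In the opposite direction, J. Bochi and M. Rams \cite{BoRa16} showed that the Mather set has zero entropy for dominated tuples of $2\times2$ matrices which satisfy a non-overlapping condition; see also \cite{GaSh22,Moh21} and the survey \cite{Bo18}. These results concern special classes of cocycles. A negative answer to Morris' question requires a restriction which holds for all matrices in all dimensions, and the purpose of this article is to give one.

For a subshift $K$ let $p_K(n)$ be the number of words of length $n$ which occur in $K$. Let $K^{(n)}$ be the set of sequences all of whose subwords of length $n+1$ occur in $K$. This is a subshift of finite type with $p_K(n)$ states, and the sets $K^{(n)}$ decrease to $K$. We think of them as the rational approximations of $K$. Our main result is the following:

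\begin{theorem}\label{th:liouville}
Let $\sA$ be a tuple of real $d\times d$ matrices with $\varrho(\sA)>0$, and let $K\subseteq Z(\sA)$ be an infinite minimal subshift. Then there exists $n_0$ with the following property: if $n\geq n_0$, and if $K$ and $K^{(n)}$ have the same words of length $4^dp_K(n)$, then $K^{(n)}\subseteq Z(\sA)$.
\end{theorem}

The subshift $K^{(n)}$ contains infinitely many periodic orbits. So if $\sA$ has no periodic maximising measure, then no minimal subset of its Mather set can be approximated by subshifts of finite type beyond a rate determined by $d$. In the same way, an algebraic irrational cannot be approximated by rationals beyond a rate determined by its degree. The length $4^dp_K(n)$ cannot be replaced by $p_K(n)$, since a Sturmian subshift has $p_K(n)=n+1$. For positive matrices minimality is unnecessary, provided that the constant is allowed to depend on the matrices:

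\begin{theorem}\label{th:positive}
Let $\sA$ be a tuple of matrices with strictly positive entries, and suppose that $Z:=Z(\sA)$ is not of finite type. Then there is an integer $C$ such that for every $n\geq1$, some word of $Z^{(n)}$ of length $Cp_Z(n)$ does not occur in $Z$.
\end{theorem}

As with Liouville's inequality, Theorem \ref{th:liouville} produces a residual set of ``transcendental'' objects. Let $\cS$ denote the set of infinite subshifts of $\Sigma_2$ which are strictly ergodic, that is, minimal and uniquely ergodic. We give $\cS$ the Hausdorff topology. Call $K\in\cS$ \emph{unrealisable in dimension $d$} if every pair of real $d\times d$ matrices for which the invariant measure of $K$ is maximising also has infinitely many periodic maximising measures. Call $K$ \emph{unrealisable} if this holds for every $d$. The measure of an unrealisable subshift is thus never the unique maximising measure of a pair of matrices. Complex matrices are included in this statement, since they may be regarded as real matrices of twice the size.

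\begin{theorem}\label{th:generic}
The space $\cS$ is a Baire space, and the unrealisable subshifts form a residual subset of it.
\end{theorem}

Unrealisable subshifts can also be written down explicitly, and they need not be complicated:

\begin{theorem}\label{th:examples}
The following subshifts exist.
\begin{enumerate}[(i)]
\item For every $h\in[0,\log2)$, an unrealisable $K\in\cS$ with entropy $h$.
\item For every function $\psi$ with $\psi(n)\to\infty$, an unrealisable $K\in\cS$ such that $p_K(n)\leq n\psi(n)$ for all large $n$ and $p_K(n)\leq 4n$ for infinitely many $n$.
\item For every $d$, a subshift generated by a primitive substitution of constant length which is unrealisable in dimension $d$.
\end{enumerate}
\end{theorem}

Every infinite subshift satisfies $p_K(n)>n$, so the complexity in (ii) is within an arbitrarily slowly growing factor of the least possible. The weighted shifts of \cite{Mo15} are not compact, and one might suspect that this is why they behave differently from matrices. Our last result shows that it is finite dimension which matters. Here $\varrho$, $\Lambda$ and maximising measures are defined for operators by the same formulas as before.

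\begin{theorem}\label{th:compact}
For every subshift $Z\subseteq\Sigma_2$ there is a pair of trace class operators on a separable Hilbert space whose maximising measures are precisely the invariant measures supported in $Z$.
\end{theorem}

We do not obtain a characterisation of the Mather sets of matrices, and we do not know whether the function $\psi$ in Theorem \ref{th:examples}(ii) can be taken to be bounded. Nor do we address the question in \cite{Mo15} about uniqueness of the maximising measure for generic matrices, which was answered negatively for $d=2$ in \cite{BoLa24}.

To prove Theorem \ref{th:liouville} we measure by a cross-ratio the interaction between the past and the future of a sequence in $K^{(n)}$. Maximality gives this cross-ratio a sign. This is the matrix form of the non-crossing property of Aubry--Mather theory, and it was used for $2\times 2$ matrices in \cite{BoRa16}. If pasts and futures can be combined freely inside $K$ for a long time then both signs occur, so that the interaction at short range is bounded by a multiple of the interaction at long range. On the other hand, an inequality of Bochi \cite{Bo03} shows that in finite dimensions the interaction at long range is a small fraction of the interaction at short range, however small the latter may be. As in Nakayama's lemma, both must therefore vanish.

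In \S\ref{se:reduction} we fix notation and reduce to the case of a simple top Lyapunov exponent, and in \S\ref{se:cross} we construct the cross-ratio. Theorems \ref{th:liouville} and \ref{th:positive} are proved in \S\ref{se:main}, and Theorems \ref{th:generic}--\ref{th:compact} in \S\ref{se:generic}--\ref{se:compact}.

\section{Reduction to a simple top exponent}\label{se:reduction}

If $\varrho(\sA)=0$ then every invariant measure is maximising, so such tuples may be ignored when proving unrealisability. From now on we rescale so that $\varrho(\sA)=1$. The spectral radius of every product then satisfies $\rho(A_w)\leq1$. We write $x_{[i,j)}:=x_i\cdots x_{j-1}$.

Let $V$ be a finite-dimensional real normed space. For $u,u'\in V$ and $s,s'\in V^*$ put
\[\langle s\wedge s',u\wedge u'\rangle:=s(u)s'(u')-s(u')s'(u),\]
and give $\wedge^2V$ the norm $\|\omega\|:=\sup\{|\langle s\wedge s',\omega\rangle|\colon\|s\|,\|s'\|\leq1\}$. Every linear map $B$ of $V$ then satisfies $\|{\wedge^2}B\|\leq\|B\|^2$ and
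\begin{equation}\label{eq:minor}
|s(Bu)s'(Bu')-s(Bu')s'(Bu)|\leq2\|{\wedge^2}B\|\,\|s\|\,\|s'\|\,\|u\|\,\|u'\|.
\end{equation}
Given a subshift $K$, we call a tuple $\sB=(B_0,\ldots,B_{k-1})$ of linear maps of $V$ a \emph{model for $\sA$ over $K$} if the following three conditions hold:
\begin{enumerate}
\item[(M1)] $\|B_a\|\leq1$ for every symbol $a$, and $\|B_w\|=1$ for every word $w$ of $K$.
\item[(M2)] The maximum of $\|{\wedge^2}B_w\|$ over the words $w$ of $K$ of length $m$ tends to zero as $m\to\infty$.
\item[(M3)] If $w$ is any word with $\rho(B_w)=1$, then $\rho(A_w)=1$.
\end{enumerate}

\begin{lemma}\label{le:model}
If $K\subseteq Z(\sA)$ is minimal, then there is a model for $\sA$ over $K$ with $\dim V\leq2^{d-1}$.
\end{lemma}
\begin{proof}
We have $\Lambda(\wedge^j\sA,\nu)\leq0$ for all $j$ and $\nu$, with equality when $j=1$ and $\nu(K)=1$. Let $r\leq d$ be the largest integer such that $\Lambda(\wedge^r\sA,\mu)=0$ for some ergodic measure $\mu$ on $K$, and put $\sA':=\wedge^r\sA$. This tuple has joint spectral radius $1$ and acts in dimension $\binom dr\leq2^{d-1}$.

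Choose a basis in which $\sA'$ is block triangular with irreducible diagonal blocks. Each diagonal block has joint spectral radius at most $1$. Being irreducible, it admits a norm in which all of its matrices are contractions (see \cite{Ba88} or \cite[\S2.1]{Ju09}). Suppose that for each block there were a word of $K$ whose product had norm less than $1$. By minimality these words occur with bounded gaps, so the products of every diagonal block would decay along $K$ at a uniform exponential rate. An off-diagonal block of $A'_w$ is a sum of polynomially many terms, each made of a bounded number of diagonal products with total length $|w|-O(1)$. Hence $\|A_w'\|$ would decay exponentially along $K$ too, contradicting $\Lambda(\sA',\mu)=0$. Some diagonal block $\sB$ therefore satisfies (M1). It satisfies (M3) because $\rho(B_w)\leq\rho(A_w)^r\leq1$.

Comparing singular values, we have in Euclidean norms
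\[\|{\wedge^2}(\wedge^rM)\|=\|{\wedge^{r-1}}M\|\cdot\|{\wedge^{r+1}}M\|\]
for every $d\times d$ matrix $M$. The $2\times2$ minors of $B_w$ are among those of $A'_w$, so by the choice of $r$ every ergodic measure $\nu$ on $K$ satisfies
\begin{equation}\label{eq:gap}
\Lambda(\wedge^2\sB,\nu)\leq\Lambda(\wedge^{r-1}\sA,\nu)+\Lambda(\wedge^{r+1}\sA,\nu)<0.
\end{equation}
If (M2) failed then for some $\varepsilon>0$ there would be arbitrarily long words $w$ of $K$ with $\|{\wedge^2}B_w\|\geq\varepsilon$. This inequality passes to subwords, since each $\wedge^2B_a$ is a contraction. By compactness it would hold for all words of some subshift contained in $K$, and an ergodic measure on that subshift would violate \eqref{eq:gap}.
\end{proof}

\begin{lemma}\label{le:posmodel}
If the matrices of $\sA$ have strictly positive entries then, for a suitable norm on $\mathbb{R}^d$, the tuple $\sA$ is a model for itself over $Z(\sA)$.
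\end{lemma}
\begin{proof}
The ratio of any two entries of a nonempty product $A_w$ is bounded independently of $w$, and the smallest entry is at most $\rho(A_w)\leq1$. The products are therefore bounded, and every $A_a$ is a contraction for the norm $\|u\|:=\sup_w\|A_wu\|_2$, where $w$ may be empty. Let $\mu$ be a maximising measure with support $Z(\sA)$. The function $x\mapsto\log\|A_{x_{[0,m)}}\|$ is non-positive and has integral at least $m\Lambda(\sA,\mu)=0$, so it vanishes on $Z(\sA)$. This proves (M1). Birkhoff's contraction theorem for positive matrices \cite{Bi57} gives $\|{\wedge^2}A_w\|\leq C\theta^{|w|}\|A_w\|^2$ for some $\theta<1$, which proves (M2). Condition (M3) is trivial.
\end{proof}

It will be convenient to describe approximations to $K$ by graphs. A \emph{graph} will mean a finite strongly connected directed graph with at least one edge, each edge being labelled by a symbol. The labels of the bi-infinite paths in a graph $G$ form a subshift $Y_G$, in which the labels of periodic paths are dense. If $\gamma$ is a finite path with label $w$ we write $B_\gamma:=B_w$. We say that $K$ \emph{fills $G$ to length $M$} if every path of length $M$ is a segment of a bi-infinite path whose label belongs to $K$. The same is then true of all shorter paths.

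The Rauzy graph $\Gamma_n(K)$ has as its vertices the words of $K$ of length $n$. Each word of $K$ of length $n+1$ is an edge from its prefix to its suffix, labelled by its last symbol. If $K$ is minimal then $\Gamma_n(K)$ is strongly connected. The bi-infinite paths correspond bijectively to the points of $K^{(n)}$, and the paths of length $M$ to the words of $K^{(n)}$ of length $n+M$. Consequently $K$ fills $\Gamma_n(K)$ to length $M$ whenever $K$ and $K^{(n)}$ have the same words of length $n+M$.

\section{Invariant directions and cross-ratios}\label{se:cross}

Throughout this section $\sB$ is a model over $K$ and $0<\eta\leq\frac1{100}$. Using (M2) we fix $\ell\geq1$ such that $\|{\wedge^2}B_w\|\leq\eta$ for every word $w$ of $K$ of length $\ell$. We also fix a graph $G$ which $K$ fills to length $2\ell$.

The next lemma is a form of the avalanche principle of M. Goldstein and W. Schlag \cite{GoSc01}. Invariant splittings over minimal sets of maximising sequences were constructed in \cite{Mo10}. We need the invariant directions on all of $Y_G$, with explicit bounds, so we give the proof.

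\begin{lemma}\label{le:directions}
For each $y\in Y_G$ there exist a unit vector $u(y)\in V$ depending only on $(y_i)_{i<0}$, and a unit functional $s(y)\in V^*$ depending only on $(y_i)_{i\geq0}$, such that:
\begin{enumerate}[(i)]
\item $B_{y_0}u(y)$ is a nonzero multiple of $u(\sigma y)$, and $s(\sigma y)B_{y_0}$ is a nonzero multiple of $s(y)$.
\item $\frac12\leq|s(y)u(y)|\leq1$.
\item If $y\in K$ then $|s(y)u(y)|=1$ and the multiples in (i) are $\pm1$.
\item If $y_{[0,\ell)}=y'_{[0,\ell)}$ then $s(y)$ is within distance $16\eta$ of $\pm s(y')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each word $w$ of $K$ of length $\ell$ choose a unit vector $u'$ and a unit functional $s'$ with $s'(B_wu')=1$. Then $a:=B_wu'$ and $\alpha:=s'B_w$ have norm $1$, and by \eqref{eq:minor} the map $B_w$ is within $2\eta$ of the rank one map $u\mapsto\alpha(u)a$. Given $y\in Y_G$, let $g_i$, $a_i$ and $\alpha_i$ be the product, vector and functional belonging to the word $y_{[i\ell,(i+1)\ell)}$. Since $\|g_{i+1}g_i\|=1$ we have
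\begin{equation}\label{eq:aligned}
|\alpha_{i+1}(a_i)|\geq1-4\eta.
\end{equation}
Suppose that $u$ is a unit vector with $|\alpha_i(u)|\geq\frac34$. Then $\|g_iu\|\geq\frac12$, and the unit vector $\hat u:=g_iu/\|g_iu\|$ is within $8\eta$ of $\pm a_i$. Hence $|\alpha_{i+1}(\hat u)|\geq1-12\eta\geq\frac34$, and the argument can be repeated. Let $u$ be a limit point as $m\to\infty$ of the normalisations of the vectors $g_{-1}\cdots g_{-m}a_{-m-1}$. By the above, $u$ is within $8\eta$ of $\pm a_{-1}$, and for each $m$ it is the image under $g_{-1}\cdots g_{-m}$ of a vector of norm at most $2^m$.

Let $U(y)$ be the set of vectors which, for some constant $C$ and all $j\geq1$, are the image under $B_{y_{[-j,0)}}$ of a vector of norm at most $C2^{j/\ell}$. This is a linear subspace which contains $u$, depends only on $(y_i)_{i<0}$, and satisfies $B_{y_0}U(y)\subseteq U(\sigma y)$. The exterior product of any two of its elements has norm $O(4^m\eta^m)$ for every $m$, and hence is zero. So $U(y)$ is a line, and we let $u(y)=\pm u$ be a unit vector spanning it. Since $|\alpha_0(u)|\geq\frac34$ we have $g_0u\neq0$, and therefore $B_{y_0}u(y)\neq0$.

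The same argument applied to the adjoint maps shows that the functionals which can be written for all $j\geq 1$ as $s_jB_{y_{[0,j)}}$, with $\|s_j\|=O(2^{j/\ell})$, form a line $S(y)$. This line is spanned by a unit functional $s(y)$ which is within $8\eta$ of $\pm\alpha_0$ and satisfies (i). This proves (i) and (iv). By \eqref{eq:aligned} we have $|s(y)u(y)|\geq1-20\eta$, which proves (ii).

Finally let $y\in K$. By (M1) there are unit vectors $u_m$ and unit functionals $s_m$ with $s_mB_{y_{[-m,m)}}u_m=1$. Let $(u,s)$ be a limit point of the pairs $(B_{y_{[-m,0)}}u_m,s_mB_{y_{[0,m)}})$. Since every $B_a$ is a contraction we have $u\in U(y)$, $s\in S(y)$ and
\[s(u)=\|u\|=\|s\|=\|B_{y_0}u\|=\|sB_{y_{-1}}\|=1.\]
Applying this to $y$ and to $\sigma y$ gives (iii).
\end{proof}

A \emph{past} will mean a left-infinite path in $G$, and a \emph{future} a right-infinite path. We denote concatenation by juxtaposition, and use it only when the endpoints match. Lemma \ref{le:directions} attaches a unit vector $u(P)$ to every past $P$ and a unit functional $s(F)$ to every future $F$. For a finite path $\gamma$, possibly empty, define
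\[c(P,\gamma,F):=\log|s(F)B_\gamma u(P)|.\]
This number is finite, and by (M1) and Lemma \ref{le:directions}(iii)
\begin{equation}\label{eq:sign}
c(P,\gamma,F)\leq0,\text{ with equality if the label of }P\gamma F\text{ belongs to }K.
\end{equation}
The \emph{cross-ratio} of two pasts and two futures across $\gamma$ is
\[J_\gamma(P,P';F,F'):=c(P,\gamma,F)+c(P',\gamma,F')-c(P,\gamma,F')-c(P',\gamma,F).\]
Its value is unchanged if any of $u(P)$, $u(P')$, $s(F)$, $s(F')$ is replaced by a nonzero multiple. By Lemma \ref{le:directions}(i) it follows that
\begin{equation}\label{eq:slide}
J_\gamma(P\gamma_1,P'\gamma_1;\gamma_2F,\gamma_2F')=J_{\gamma_1\gamma\gamma_2}(P,P';F,F').
\end{equation}
Let $\cJ_m$ be the supremum of $|J_\gamma(P,P';F,F')|$ over all paths $\gamma$ of length $m$ and all compatible pasts and futures. By \eqref{eq:slide} and Lemma \ref{le:directions}(ii) we have $\cJ_m\leq\cJ_0\leq\log4$. The cross-ratio is comparable to a linear function on $\wedge^2V$:

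\begin{lemma}\label{le:linear}
Let $P,P'$ be pasts ending at a vertex $v$, and let $F,F'$ be futures starting at $v$ whose first $\ell$ edges agree. Put $\Delta:=|\langle s(F)\wedge s(F'),u(P)\wedge u(P')\rangle|$. Then
\[\Delta\leq|J_\emptyset(P,P';F,F')|\leq4\Delta.\]
\end{lemma}
\begin{proof}
Let $a:=s(F)u(P)\cdot s(F')u(P')$ and $b:=s(F)u(P')\cdot s(F')u(P)$, so that $\Delta=|a-b|$ and the cross-ratio is $\log|a/b|$. By Lemma \ref{le:directions}(ii) both $|a|$ and $|b|$ lie in $[\frac14,1]$. By Lemma \ref{le:directions}(iv) we have $\Delta\leq32\eta<\frac12$, so $a$ and $b$ have the same sign. The result follows from the mean value theorem.
\end{proof}

\section{Proofs of Theorems \ref{th:liouville} and \ref{th:positive}}\label{se:main}

We will prove Theorem \ref{th:liouville} in the following more flexible form, which is also the form used in \S\ref{se:examples}:

\begin{theorem}\label{th:graph}
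Let $\sA$ and $K$ be as in Theorem \ref{th:liouville}. There exists $q_0$ such that if $G$ is a graph with $q\geq q_0$ vertices which $K$ fills to length $3\cdot4^{d-1}q$, then $Y_G\subseteq Z(\sA)$.
\end{theorem}

Both this result and Theorem \ref{th:positive} rest on a single statement about models:

\begin{proposition}\label{pr:core}
Let $\sB$ be a model for $\sA$ over a subshift $K$, and let $N\geq1$ be an integer with $N\geq\dim\wedge^2V$. There exists $\ell\geq1$ with the following property. Let $G$ be a graph and $R$ a positive integer such that:
\begin{enumerate}[(a)]
\item Every path of length $R$ has a segment $\gamma_1\cdots\gamma_N$ in which each $\gamma_i$ is a closed path of length at least $\ell$.
\item $K$ fills $G$ to length $3R$.
\end{enumerate}
Then $Y_G\subseteq Z(\sA)$.
\end{proposition}

We first derive the three theorems from the proposition.

\begin{proof}[Proof of Theorems \ref{th:graph} and \ref{th:liouville}]
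Take the model given by Lemma \ref{le:model}, put $N:=4^{d-1}$, and let $\ell$ be given by Proposition \ref{pr:core}. Since $K$ has no periodic points, there exists $q_0$ such that no word of $K$ of length $q_0$ has a period less than $\ell$. Let $G$ be as in Theorem \ref{th:graph}. The label of every path of length $q_0$ is a word of $K$, so every nonempty closed path has length at least $\ell$. A path of length $R:=Nq$ visits some vertex at least $N+1$ times. Thus (a) and (b) hold, and Theorem \ref{th:graph} follows.

To obtain Theorem \ref{th:liouville}, let $n\geq q_0$ and take $G:=\Gamma_n(K)$. This graph has $q=p_K(n)>n$ vertices. Since $n+3\cdot4^{d-1}q\leq4^dq$, the hypothesis implies that $K$ fills $G$ to length $3\cdot4^{d-1}q$. Hence $K^{(n)}=Y_G\subseteq Z(\sA)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:positive}]
Take the model given by Lemma \ref{le:posmodel}, put $N:=d^2$, let $\ell$ be given by Proposition \ref{pr:core}, and let $C:=4N\ell$. Since $Z$ is not of finite type it is infinite, so $p_Z(n)>n$ for all $n$. Since $Z$ is the support of an invariant measure, Poincar\'e recurrence shows that every edge of $\Gamma_n(Z)$ lies on a closed path. So $\Gamma_n(Z)$ is a disjoint union of strongly connected graphs $G$.

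Suppose that $Z$ and $Z^{(n)}$ have the same words of length $Cp_Z(n)$, and put $R:=N\ell p_Z(n)$. Then (b) holds for each component $G$. Condition (a) holds because, among the vertices visited by a path at times $0,\ell,2\ell,\ldots,R$, some vertex occurs at least $N+1$ times. Hence $Z^{(n)}=\bigcup_GY_G\subseteq Z$, so that $Z=Z^{(n)}$ is of finite type, a contradiction.
\end{proof}

The dimension enters the proof of Proposition \ref{pr:core} through the following result \cite[Theorem A]{Bo03}:

\begin{theorem}[Bochi]\label{th:bochi}
For each $D\geq1$ there is a constant $C(D)$ such that for every $D$-dimensional normed space and every bounded set $\mathsf{T}$ of linear maps of that space,
\[\sup_{T_1,\ldots,T_D\in\mathsf{T}}\|T_D\cdots T_1\|\leq C(D)\,\varrho(\mathsf{T})\Big(\sup_{T\in\mathsf{T}}\|T\|\Big)^{D-1}.\]
\end{theorem}

This is stated in \cite{Bo03} for complex spaces, and the real case follows by complexification. It is essential for us that the constant does not depend on the norm, because the norm which we use will be defined by the cross-ratio and may be arbitrarily degenerate.

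For the rest of the section let $C_N:=\max\{1,C(1),\ldots,C(N)\}$ and $\eta:=1/(100C_N)$, and choose $\ell$ as in \S\ref{se:cross}. Suppose that $G$ and $R$ satisfy (a) and (b). Condition (a) forces $R\geq\ell$, so $K$ fills $G$ to length $2R+\ell$ and the results of \S\ref{se:cross} apply.

\begin{lemma}\label{le:ties}
We have $\cJ_\ell\leq4\cJ_{\ell+R}$.
\end{lemma}
\begin{proof}
Let $\pi$ be a path of length $\ell$ and consider a cross-ratio $J_\pi(P,P';F,F')$. By (b) there is a path $\hat P\pi\hat F$ with label in $K$ such that $\hat P$ has the same last $R$ edges as $P$, and $\hat F$ has the same first $R$ edges as $F$. Choose $\hat P'\pi\hat F'$ in the same way for $P'$ and $F'$. By \eqref{eq:sign},
\[J_\pi(\hat P,\hat P';\hat F,\hat F')=-c(\hat P,\pi,\hat F')-c(\hat P',\pi,\hat F)\geq0.\]
Replacing $\hat P$ by $P$ changes this quantity by $J_\pi(P,\hat P;\hat F,\hat F')$. By \eqref{eq:slide} this is a cross-ratio across a path of length $\ell+R$, so its absolute value is at most $\cJ_{\ell+R}$. The same bound applies when we go on to replace $\hat P'$, $\hat F$ and $\hat F'$ in turn. Hence
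\[J_\pi(P,P';F,F')\geq-4\cJ_{\ell+R}.\]
This holds for all choices of pasts and futures. Interchanging $F$ and $F'$ reverses the sign of the left-hand side, and the lemma follows.
\end{proof}

\begin{lemma}\label{le:decay}
We have $\cJ_{\ell+R}\leq\frac{16}{100}\cJ_\ell$.
\end{lemma}
\begin{proof}
For each vertex $v$ define a seminorm on $\wedge^2V$ by
\[|\omega|_v:=\sup|\langle s(F)\wedge s(F'),\omega\rangle|,\]
where the supremum is over all pairs of futures starting at $v$ whose first $\ell$ edges agree. By Lemma \ref{le:linear} and \eqref{eq:slide}, any two pasts ending at $v$ satisfy
\begin{equation}\label{eq:start}
|u(P)\wedge u(P')|_v\leq\cJ_\ell.
\end{equation}
Let $\gamma$ be a path from $v$ to $v'$. If $F$ and $F'$ start at $v'$ and agree in their first $\ell$ edges, then $\gamma F$ and $\gamma F'$ also agree in their first $\ell$ edges. Moreover $s(F)B_\gamma=t\,s(\gamma F)$ with $|t|\leq1$, and similarly for $F'$. Therefore
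\begin{equation}\label{eq:monotone}
|(\wedge^2B_\gamma)\omega|_{v'}\leq|\omega|_v\qquad\text{for all }\omega\in\wedge^2V.
\end{equation}

Now suppose that $\gamma$ has length $R$. Let $\gamma_1,\ldots,\gamma_N$ be the consecutive closed paths given by (a), and let $v''$ be their common base vertex. Let $W$ be the quotient of $\wedge^2V$ by the null space of $|\cdot|_{v''}$, which is a normed space of dimension at most $N$. By \eqref{eq:monotone} the maps $\wedge^2B_{\gamma_i}$ induce contractions $T_i$ of $W$. Each $\gamma_i$ has length at least $\ell$, so $\|{\wedge^2}B_{\gamma_i}\|\leq\eta$ in the original norm. The joint spectral radius does not depend on the norm and does not increase on passing to a quotient, so $\varrho(T_1,\ldots,T_N)\leq\eta$. Applying Theorem \ref{th:bochi} to the first $\dim W$ factors gives $\|T_N\cdots T_1\|\leq C_N\eta=\frac1{100}$, a bound which is trivial if $W=\{0\}$. Using \eqref{eq:monotone} on the remainder of $\gamma$ we obtain
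\begin{equation}\label{eq:contract}
|(\wedge^2B_\gamma)\omega|_{v'}\leq\tfrac1{100}|\omega|_v\qquad\text{for all }\omega\in\wedge^2V.
\end{equation}

By (b) there is a path $\hat P\gamma\hat F$ with label in $K$, and then $s(\hat F)B_\gamma=\pm s(\gamma\hat F)$ by Lemma \ref{le:directions}(iii). Every past $P$ ending at $v$ therefore satisfies
\begin{equation}\label{eq:half}
\|B_\gamma u(P)\|\geq|s(\gamma\hat F)u(P)|\geq\tfrac12.
\end{equation}
Recall that $u(P\gamma)=\pm B_\gamma u(P)/\|B_\gamma u(P)\|$. If $\pi$ is a path of length $\ell$ starting at $v'$, then by \eqref{eq:slide}, Lemma \ref{le:linear}, \eqref{eq:half}, \eqref{eq:contract} and \eqref{eq:start},
\begin{align*}
|J_{\gamma\pi}(P,P';F,F')|&=|J_\emptyset(P\gamma,P'\gamma;\pi F,\pi F')|\\
&\leq4|u(P\gamma)\wedge u(P'\gamma)|_{v'}\\
&\leq16\left|(\wedge^2B_\gamma)\big(u(P)\wedge u(P')\big)\right|_{v'}\leq\tfrac{16}{100}\cJ_\ell.
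\end{align*}
Every path of length $\ell+R$ has the form $\gamma\pi$, so the lemma is proved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:core}]
The two lemmas give $\cJ_\ell\leq\frac{64}{100}\cJ_\ell$. Since $\cJ_\ell$ is finite, it is zero.

For each path $\pi$ of length $\ell$ fix a bi-infinite path $P_\pi\pi F_\pi$ with label in $K$, so that $c(P_\pi,\pi,F_\pi)=0$. Consider any bi-infinite path $P\gamma_1\pi\gamma_2F$. The cross-ratio $J_\pi(P\gamma_1,P_\pi;\gamma_2F,F_\pi)$ vanishes. Evaluating it with $B_{\gamma_1}u(P)$ in place of $u(P\gamma_1)$ and $s(F)B_{\gamma_2}$ in place of $s(\gamma_2F)$, we obtain
\begin{equation}\label{eq:splice}
c(P,\gamma_1\pi\gamma_2,F)=c(P,\gamma_1\pi,F_\pi)+c(P_\pi,\pi\gamma_2,F).
\end{equation}
Both terms on the right are non-positive, so the left-hand side vanishes if and only if both of them do.

We claim that $c(P_\pi,\gamma,F_{\pi'})=0$ for every path $\gamma$ of length at least $\ell+1$, where $\pi$ and $\pi'$ are the initial and final segments of $\gamma$ of length $\ell$. If $\gamma$ has length $\ell+1$ then by (b) and \eqref{eq:sign} we have $c(P,\gamma,F)=0$ for some $P$ and $F$. Applying \eqref{eq:splice} at $\pi$ gives $c(P_\pi,\gamma,F)=0$, and applying it again at $\pi'$ gives $c(P_\pi,\gamma,F_{\pi'})=0$. A longer path can be written as $\gamma=\gamma_1\pi''\gamma_2$ with $\pi''$ of length $\ell$ and with $\gamma_1$, $\gamma_2$ nonempty. Then \eqref{eq:splice} reduces the claim for $\gamma$ to the claim for the shorter paths $\gamma_1\pi''$ and $\pi''\gamma_2$. The claim follows by induction.

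In particular $\|B_\gamma\|=1$ for every finite path $\gamma$. If $w$ is the label of a closed path then $\|B_w^j\|=1$ for all $j$, so $\rho(B_w)=1$, and $\rho(A_w)=1$ by (M3). The invariant measure on the orbit of the periodic sequence $\cdots www\cdots$ is therefore maximising, and this sequence belongs to $Z(\sA)$. Such sequences are dense in $Y_G$ and $Z(\sA)$ is closed, so $Y_G\subseteq Z(\sA)$.
\end{proof}

\section{Proof of Theorem \ref{th:generic}}\label{se:generic}

The subshifts of $\Sigma_2$ form a compact metrisable space, in which the basic neighbourhoods of $K$ consist of the subshifts having the same words as $K$ of some given length. A subshift $K$ belongs to $\cS$ if and only if it satisfies the following countably many open conditions, indexed by integers $j\geq1$ and nonempty words $w$:
\begin{itemize}
\item $p_K(j)>j$.
\item For some $M$, every word of $K$ of length $M$ contains every word of $K$ of length $j$.
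\item For some $M\geq j|w|$, the numbers of occurrences of $w$ in any two words of $K$ of length $M$ differ by at most $M/j$.
\end{itemize}
Thus $\cS$ is a $G_\delta$ set, and hence is a Baire space.

Let $\mathcal{O}_j$ be the set of all $K\in\cS$ such that, for some $n\geq j$, the subshifts $K$ and $K^{(n)}$ have the same words of length $jp_K(n)$. For each $n$ this condition depends on the words of $K$ up to a finite length, so $\mathcal{O}_j$ is open in $\cS$. For $K\in\cS$ each $K^{(n)}$ is an infinite irreducible subshift of finite type, and so contains infinitely many periodic orbits. By Theorem \ref{th:liouville}, every element of $\bigcap_j\mathcal{O}_j$ is therefore unrealisable.

It remains to show that $\mathcal{O}_j$ is dense, which we do by an approximation argument of a familiar kind (compare \cite{PaSc23}). Let $K\in\cS$ and $n\geq j$. Since $K$ is infinite, $\Gamma_n(K)$ has a vertex with two outgoing edges, and these have different labels. Let $\alpha$ and $\beta$ be closed paths beginning with these two edges. Let $\gamma$ be a closed path at the same vertex which contains every path of length $jp_K(n)$. The labels $w_0$ and $w_1$ of $\gamma\alpha\beta$ and $\gamma\beta\alpha$ are distinct words of equal length.

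Let $K'$ consist of all shifts of the sequences obtained from points of $K$ by the substitution $0\mapsto w_0$, $1\mapsto w_1$. Then $K'$ is a factor of a tower of constant height over $K$, so it is strictly ergodic. It is infinite because the substitution is injective on sequences. By construction $K'\subseteq K^{(n)}$, and $K'$ contains every word of $K^{(n)}$ of length $jp_K(n)\geq n+1$. It follows that $K'$ and $K$ have the same words of length $n+1$, and that $K'\in\mathcal{O}_j$. Since $n$ may be taken arbitrarily large, $K$ lies in the closure of $\mathcal{O}_j$. \qed

\section{Proof of Theorem \ref{th:examples}}\label{se:examples}

We use a block construction in the manner of C. Grillenberger \cite{Gr73}. Fix $h\in[0,\log2)$ and a sequence of positive integers $(c_j)_{j\geq0}$. We define inductively a set $\cW_j$ of $b_j$ binary words, all of the same length $\ell_j$, such that $b_j>e^{h\ell_j}$. We begin with $\cW_0:=\{0,1\}$.

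Given $\cW_j$, list all concatenations of $c_jb_j+1$ words of $\cW_j$, and join the members of the list into a single word $\omega_j$. For $t\geq1$ consider the words $\omega_jw$, where $w$ is a concatenation in which each element of $\cW_j$ is used exactly $t$ times. There are $(tb_j)!/(t!)^{b_j}$ such words, and they have length $|\omega_j|+tb_j\ell_j$. As $t\to\infty$, the logarithm of their number divided by their length tends to $(\log b_j)/\ell_j>h$. We may therefore choose $t$, and a set $\cW_{j+1}$ of these words, such that
\[b_{j+1}=\lfloor e^{h\ell_{j+1}}\rfloor+1.\]
When $h=0$ we have $b_j=2$ for all $j$, and we take $t=1$.

Let $G_j$ be the graph made of $b_j$ cycles of length $\ell_j$ which share a single vertex and are labelled by the words of $\cW_j$. Its number of vertices $q_j$ satisfies $\ell_j\leq q_j\leq b_j\ell_j$. The subshifts $Y_{G_j}$ decrease with $j$, and we define $K:=\bigcap_jY_{G_j}$.

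\begin{lemma}\label{le:blocks}
The subshift $K$ belongs to $\cS$, has entropy $h$, and fills $G_j$ to length $c_jq_j$ for every $j$.
\end{lemma}
\begin{proof}
Every point of $K$ is a concatenation of words of $\cW_{j+1}$, each of which begins with $\omega_j$. It is therefore the label of a path in $G_j$ which traverses every possible sequence of $c_jb_j+1$ cycles. Any path of length $c_jq_j$ lies within such a sequence, so $K$ fills $G_j$ to length $c_jq_j$.

A word of $K$ of length $\ell_j$ lies in a concatenation of two words of $\cW_j$, and hence in $\omega_j$. It therefore occurs with bounded gaps in every point of $K$, and so $K$ is minimal. Two distinct elements of $\cW_{j+1}$ are words of $K$ of equal length with the common prefix $\omega_j$. Since $|\omega_j|\to\infty$, it follows that $K$ is not a periodic orbit.

All elements of $\cW_{j+1}$ are concatenations of the same elements of $\cW_j$ with the same multiplicities. The limiting frequencies of a word $w$ in the points of $K$ are thus confined to an interval of length $|w|/\ell_j$, for every $j$. Hence $K$ is uniquely ergodic. Finally $p_K(\ell_j)\geq b_j$, while $Y_{G_j}$ has entropy at most $(\log b_j)/\ell_j$. Since $(\log b_j)/\ell_j\to h$, the topological entropy of $K$ is $h$. By the variational principle this is also the entropy of its invariant measure.
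\end{proof}

Each $Y_{G_j}$ contains infinitely many periodic orbits, and $q_j\to\infty$. By Lemma \ref{le:blocks} and Theorem \ref{th:graph}, $K$ is unrealisable in dimension $d$ whenever $c_j\geq4^d$ for infinitely many $j$. Taking $c_j\to\infty$ proves (i).

For (ii) and (iii) take $h=0$. The ratio $r_j:=\ell_{j+1}/\ell_j\geq 2$ then depends only on $c_j$. A word of $K$ of length $\ell_j$ is determined by two words of $\cW_j$ and a starting position in the first of them, so $p_K(\ell_j)\leq4\ell_j$. For $\ell_j\leq n\leq\ell_{j+1}$ it follows that
\[p_K(n)\leq p_K(\ell_{j+1})\leq4r_jn.\]
Since $\ell_j\geq2^j$, we obtain (ii) by letting $c_j$ tend to infinity so slowly that $4r_j\leq\inf_{n\geq2^j}\psi(n)$ for all large $j$.

To obtain (iii), take $c_j=4^d$ for all $j$ and list the concatenations in the same order at every stage. Then $\cW_j=\{\tau^j(0),\tau^j(1)\}$, where $\tau$ is the primitive substitution $0\mapsto\omega_001$, $1\mapsto\omega_010$. Being minimal and containing these words, $K$ is the subshift generated by $\tau$. \qed

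\section{Proof of Theorem \ref{th:compact}}\label{se:compact}

Let $\mathcal{H}$ be a real Hilbert space with an orthonormal basis $(e_w)$ indexed by all finite binary words, including the empty word $\emptyset$. Let $P$ be the orthogonal projection onto the span of $e_\emptyset$, and let $Q:=I-P$. Put $\chi(w):=0$ if $w$ occurs in $Z$ and $\chi(w):=1$ otherwise. For $a\in\{0,1\}$ define
\[T_ae_w:=16^{-|w|-1}\big(e_{wa}-\chi(wa)e_\emptyset\big),\qquad L_a:=P+T_a.\]
Since $\sum_w\|T_ae_w\|\leq\sum_{m\geq0}2^{m+1}16^{-m-1}=\frac17$, the operators $L_a$ are of trace class and $\|T_a\|\leq\frac17$.

Write $z(w):=\langle L_we_\emptyset,e_\emptyset\rangle$ and $\delta_m:=\prod_{i=1}^m16^{-i}$. Fix a word $w=w_1\cdots w_n$ and put $z_j:=z(w_1\cdots w_j)$, so that $z_0=1$. By induction on $j$ we have $L_{w_1\cdots w_j}e_\emptyset=\sum_{m=0}^j\delta_mz_{j-m}e_{w_{j-m+1}\cdots w_j}$ and
\[z_j=z_{j-1}-\sum_{m=1}^j\delta_m\,\chi(w_{j-m+1}\cdots w_j)\,z_{j-m}.\]
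Since $\sum_{m\geq1}2^{m-1}\delta_m\leq\frac12$, a second induction gives $\frac12z_{j-1}\leq z_j\leq z_{j-1}$. Moreover $z_j\leq(1-\delta_m)z_{j-1}$ whenever $\chi(w_{j-m+1}\cdots w_j)=1$. Thus $0<z(w)\leq1$, with $z(w)=1$ if $w$ occurs in $Z$. If $f$ is a word with $\chi(f)=1$ which occurs $r$ times in $w$, then $z(w)\leq(1-\delta_{|f|})^r$.

To pass from $z(w)$ to $\|L_w\|$, insert $I=P+Q$ at each of the $n+1$ positions before, between and after the factors of $L_w$. Group the resulting terms according to the first and last positions at which $P$ appears. Since $\|QL_a\|\leq\frac17$ and $\|L_aQ\|\leq\frac17$, this gives
\[\|L_w\|\leq7^{-n}+\sum_{0\leq i\leq j\leq n}7^{-i-(n-j)}z(w_{i+1}\cdots w_j).\]
In particular $\|L_w\|\leq3$ for all $w$, while $\|L_w\|\geq z(w)=1$ if $w$ occurs in $Z$. So the joint spectral radius is $1$, and every invariant measure supported in $Z$ is maximising.

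If $f$ and $r$ are as above, then at least $r-i-(n-j)$ occurrences of $f$ remain in $w_{i+1}\cdots w_j$. Since $1-\delta_{|f|}\geq\frac12$ and $r\leq n$, the last displayed inequality gives
\[\|L_w\|\leq(1-\delta_{|f|})^r\Big(1+\sum_{i,i'\geq0}\big(\tfrac27\big)^{i+i'}\Big)\leq3(1-\delta_{|f|})^r.\]
On taking logarithms and integrating, we find that every invariant measure $\mu$ has Lyapunov exponent at most $\mu([f])\log(1-\delta_{|f|})$, where $[f]$ is the cylinder set defined by $f$. If $\mu(Z)<1$ then $\mu([f])>0$ for some $f$ with $\chi(f)=1$, and so $\mu$ is not maximising. \qed

\end{document}
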